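\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}
\newtheorem{ass}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathbb A}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\cO}{\mathcal O}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cN}{\mathcal N}
\newcommand{\M}{\mathrm M}
\newcommand{\Cu}{\mathrm S}
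\newcommand{\Fl}{\mathrm{Fl}}
\newcommand{\HT}{\mathrm{HT}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\tor}{\mathrm{tor}}
\newcommand{\hot}{\mathbin{\widehat\otimes}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\GSp}{GSp}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Spa}{Spa}

\begin{document}
\title[The eigenvariety of all overconvergent forms]{The eigenvariety of all overconvergent modular forms on symplectic and unitary Shimura varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the finite slope part of the space of all overconvergent, locally analytic modular forms on symplectic and unitary Shimura varieties with ordinary points, over any affinoid mapping to the weight space. It has a Hecke stable filtration whose graded pieces are given by projective modules on explicit smooth subspaces of the weight space. In finite slope, this removes the restriction on the weights from the projectivity theorem of Brasca and Rosso. It also describes the eigenvariety of all finite slope eigenforms. For Siegel forms of genus $g$, every non-empty subset $J\subset\{1,\dots,g\}$ gives non-cuspidal strata of dimension $\min J$. For each $g\ge2$, infinitely many irreducible components are missing from the eigenvariety glued by Brasca and Rosso.
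\end{abstract}
\maketitle

\section*{Introduction}
Fix a prime $p$. The families of modular forms found by Hida and Coleman now have analogues on many Shimura varieties. Finite slope families of cusp forms were constructed by Andreatta, Iovita and Pilloni \cite{AIP} on Siegel varieties, and by Brasca \cite{Br} on PEL varieties with an ordinary locus. Such families form projective modules over the weight space and commute with specialisation, so Buzzard's machine \cite{Bu} applies to them.

Forms that do not vanish at the boundary behave differently. By a theorem of Weissauer \cite{We}, a classical Siegel form of genus $g$ that survives on a boundary component of genus $g-q$ has a weight whose last $q$ entries are equal. The largest such $q$ is the \emph{corank} of the form. Brasca and Rosso \cite{BR} therefore work over the space $\cW^q$ of $p$-adic weights whose last $q$ entries are equal. Their main theorem says that forms of corank at most $q$ are projective over $\cW^q$, and that the resulting reduced eigenvarieties glue to a space $\cE^{\mathrm{BR}}$. For ordinary forms there are related results of Skinner--Urban \cite{SU} and Liu--Rosso \cite{LR}. Boxer and Pilloni \cite{BP} later built an eigenvariety from coherent cohomology in all degrees, cuspidal or not. It carries all finite slope eigensystems, but their work does not compute the contribution of the boundary.

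In this paper we compute that contribution for modular forms, in all weights and in arbitrary families. We state the results here for Siegel forms of genus $g$ and neat tame level. Theorems A and B are proved below for symplectic groups over totally real fields at every prime, and for unitary groups under Assumption~\ref{ass}.

Let $\cW$ be the space of characters $\kappa=(\kappa_1,\dots,\kappa_g)$ of $(\Z_p^\times)^g$. A \emph{type} $(J,\lambda)$ consists of a subset $J\subset\{1,\dots,g\}$, with least element $j$, and of integers $\lambda_j\ge\dots\ge\lambda_g$ of which the last $|J|$ vanish. Let $\cW_{J,\lambda}$ be the locus where the characters $z\mapsto\kappa_i(z)z^{-\lambda_i}$, for $i\ge j$, agree up to characters of finite order, and agree exactly for $i\in J$. It is smooth of dimension $j$. We also allow the type $\emptyset$, with $\cW_\emptyset=\cW$.

For an affinoid algebra $A$ over $\cW$, let $I_{J,\lambda}\subset A$ be the ideal of $\cW_{J,\lambda}$. For a finite $A$-module $P$, let $\M(P)$ be the module of overconvergent, locally analytic forms with coefficients in $P$, and let $\M^q(P)$ be the submodule of forms of corank at most $q$.

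\begin{thmA}
Locally on $\Spa A$, and for arbitrarily large $h$, the modules $\M(P)$ have slope $\le h$ decompositions. The module $\M(P)^{\le h}$ has a finite Hecke stable filtration, functorial in $P$ and split over $A$, with graded pieces
\[
S_{J,\lambda}\otimes_{A/I_{J,\lambda}}P[I_{J,\lambda}].
\]
Here $S_{J,\lambda}$ is a finite projective $A/I_{J,\lambda}$-module, obtained by parabolic induction from cusp forms of genus $g-|J|$. The types with $|J|\le q$ make up $\M^q(P)^{\le h}$. In particular, if $A$ is a domain, then $\M^q(A)^{\le h}$ is projective for every $q$.
\end{thmA}

No relation between $q$ and the weights is assumed. Taking for $A$ a field, we get a $p$-adic form of Weissauer's theorem: if a finite slope form has corank $q$, then the last $q$ entries of its weight agree up to characters of finite order.

\begin{thmB}
The duals of the spaces of finite slope forms are the fibres, over $\cW$, of a coherent sheaf $\cN$ on an eigenvariety $\cE\to\cW$. The space $\cE$ is a locally finite union of non-empty closed subspaces $\cE_{J,\lambda}$. The stratum $\cE_\emptyset$ is the cuspidal eigenvariety, and for $J\neq\emptyset$ the stratum $\cE_{J,\lambda}$ is equidimensional of dimension $\min J$. The associated subvarieties of $\cN$ are exactly the irreducible components of the strata. Classical points are Zariski dense in every stratum.
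\end{thmB}

Over a general field the dimensions involve the Leopoldt defect, and we prove the density of classical points when this defect is zero.

The families described in \cite{BR} are those of type $J=\{g-q+1,\dots,g\}$. Because of the other types, forms of bounded corank do not commute with base change, contrary to an identity in \cite[\S3.2]{BR}. For example, when $g=2$ the type $(\{1\},0)$ contributes to $\M^1$ over the parallel weights, but not over an open subset of $\cW$. Our proofs do not use the results of \cite{BR}. The other types also give new eigensystems.

\begin{thmC}
For every $g\ge2$, the space $\cE$ has infinitely many irreducible components of dimension $g-1$ that are not contained in $\cE^{\mathrm{BR}}$.
\end{thmC}

We expect that no component of a stratum lies in a stratum of larger dimension, but we prove this only for the components in Theorem C. Note also that our results concern finite slope parts. We make no claim on the Banach modules of all forms with a fixed radius of convergence.

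Here is the strategy. We regard overconvergent forms as germs of functions at infinite level, following \cite{CHJ,DRW,BP}, and their finite slope part as a Jacquet module, in the spirit of \cite{Em,BCGP}. The boundary values of corank $q$ form a sheaf on the $\Q_p$-points of a Grassmannian. The method of Bernstein and Zelevinsky \cite{BZ} filters its Jacquet module by the Schubert cells, and these are indexed by the sets $J$. The stalk on a cell is the solution space of a system of differential equations, which we solve in Lemma~\ref{lem:rep}. Outside the open cell, solutions exist only under integrality conditions, which produce $\lambda$. The critical boundary symbols for $\GL_2$ in \cite{Be} arise from a similar mechanism. To lift boundary values to forms we prove a vanishing theorem, by a variant of the method of \cite[\S8]{AIP} that needs no canonical subgroup.

Section~\ref{sec1} recalls the geometry of the boundary and solves the differential equations. Section~\ref{sec2} contains the vanishing theorem and the computation of the Siegel morphism. The three theorems are deduced in Section~\ref{sec3}.

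\section{Geometric section}\label{sec1}
We work over $C=\mathbb C_p$, with $v_p(p)=1$, and fix an isomorphism $C\cong\mathbb C$.

\subsection{The groups}
Let $F$ be a totally real field (symplectic case) or a CM field (unitary case). Let $V$ be a finite dimensional $F$-vector space with a non-degenerate alternating $\Q$-valued form such that $\langle ax,y\rangle=\langle x,\bar ay\rangle$. Let $G$ be the group of $F$-linear similitudes with rational multiplier, with its PEL Shimura datum. The flag variety $\Fl$ of Hodge--Tate filtrations is an orbit of $F$-stable Lagrangians in $V_C$.

\begin{ass}\label{ass}
Some point $V^0$ of $\Fl$ is defined over $\Q_p$.
\end{ass}

This always holds in the symplectic case. In general it holds as soon as there is a point with good ordinary reduction, so it holds in the setting of \cite{BR}. We allow $p=2$ and primes that ramify in $F$.

Put $F_p=F\otimes\Q_p$. Choose an $F_p$-stable Lagrangian complement $E$ of $V^0$ in $V_{\Q_p}$, and a basis of $E_{\mathfrak p}$ over $F_{\mathfrak p}$ for each $\mathfrak p\mid p$. Let $n_{\mathfrak p}=\dim E_{\mathfrak p}$. An embedding $\sigma\colon F\to C$ determines a prime $\mathfrak p$, and we write $n_\sigma=n_{\mathfrak p}$, and similarly for other data. The bases span an $\cO_{F,p}$-lattice $\Lambda_E$, and $\Lambda=\Lambda_E^\vee\oplus\Lambda_E$ is a self-dual lattice in $V^0\oplus E$.

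Let $L=\GL_{F_p}(E)$, so that $L_C=\prod_\sigma\GL_{n_\sigma}$. Let $B_L=T_LN_L$ be its \emph{lower} triangular subgroup. We write $Q_W$ for the stabiliser in $G$ of a subspace $W$. The group $Q_{V^0}$ has Levi subgroup $L\times\Gm$, where $\Gm$ scales $V^0$ and fixes $E$. Denote the projection to $L$ by $b\mapsto\bar b$. The preimage of $B_L$ is a Borel subgroup $B=TN$, with opposite unipotent radical $N^-$. Let $B_0=T_0N_0$ be the stabiliser of $\Lambda$ in $B(\Q_p)$.

For a subgroup $H\subset G$, let $H(m)$ be the affinoid group of elements acting trivially modulo $p^m$ on all the lattices $\Lambda\otimes_\sigma\cO_C$. Put $K_m=G(m)\cap G(\Q_p)$ and $\Fl(m)=G(m)V^0$. We fix $t\in T(\Q_p)$ such that $v_p(\alpha(t))\ge1$ for all roots $\alpha$ of $N^-$.

\subsection{Shimura varieties and their boundary}\label{ss:bd}
Let $\cX$ be the inverse limit, as a diamond, of the minimal compactifications $X_K^*$ over all levels $K\subset G(\A_f)$. We let $G(\A_f)$ act on the left. Let $\cX^{\tor}$ be the limit of the toroidal compactifications for a fixed, sufficiently fine, projective cone decomposition. There is an equivariant period map $\pi\colon\cX\to\Fl$. On $\cX^{\tor}$ the Hodge--Tate map $\HT$ identifies $V_C/\pi(x)$ with the Hodge bundle $\omega$. For these facts see \cite{S2,PS,CS}.

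Let $W\subset V$ be an isotropic $F$-subspace of dimension $q\geq1$. It is unique up to $G(\Q)$. We mark with a prime the objects attached to $V'=W^\perp/W$; if $V'=0$, then $G'=\Gm$. An element $g\in Q_W$ has an image $g'\in G'$ and an $F$-linear determinant $d(g)$ on $V/W^\perp$. Through these, $Q_W(\A_f)$ acts on $\cX'\times\Delta$, where $\Delta=\overline{F^\times}\backslash\A_{F,f}^\times$. Put
\[
\cY_q=G(\A_f)\times^{Q_W(\A_f)}(\cX'\times\Delta),
\]
and define $\partial\cY_q$ in the same way from the boundary $\partial\cX'$.

Let $\cX_{\ge q}\subset\cX$ be the union of the strata attached to isotropic subspaces of dimension at least $q$. There is an equivariant surjection $\cY_q\to\cX_{\ge q}$. It is an isomorphism away from $\cX_{\ge q+1}$, and the preimage of $\cX_{\ge q+1}$ is $\partial\cY_q$. This is the description of the strata and their closures in \cite[6.3, 7.6, 12.3]{Pi}, combined with strong approximation for $\mathrm{SL}_q$.

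For $x=(x',a)\in\cX'\times\Delta$, the Lagrangian $\pi(x)$ is the preimage of $\pi'(x')$ in $W_C^\perp$. Indeed, the Hodge--Tate filtration of a degenerating abelian variety is that of its Raynaud extension \cite[Proposition III.3.1]{S2}, and $\pi$ is continuous.

\begin{lemma}\label{lem:desc}
The following hold over any quasi-compact open subset of $\cX$.
\begin{enumerate}
\item Functions on $\cX$ and on $\cX^{\tor}$ are the same. If the open set is stable under a small compact open subgroup $K$, the $K$-invariant functions are the rigid analytic functions on its image in $X_K^{\tor}$. Both statements also hold for the reduced boundaries.
\item A function on $\cX_{\ge q}$ is a pair of functions on $\cY_q$ and $\cX_{\ge q+1}$ that agree on $\partial\cY_q$.
\end{enumerate}
\end{lemma}
\begin{proof}
A surjection of spatial diamonds is a $v$-cover, and $\cO$ is a $v$-sheaf \cite{S3}. So a function descends along such a map as soon as it is constant on geometric fibres. This gives (2). It also gives the descent to finite level, since toroidal varieties and their reduced boundaries are seminormal, and a seminormal rigid space has the same functions as its diamond \cite[\S10.2]{SW}.

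A geometric fibre of $\cX^{\tor}\to\cX$, over a field $C'$, is a limit of connected proper varieties. For each of them $H^0(\cO^+/p)$ is almost equal to $\cO_{C'}/p$ by \cite[Theorem 3.17]{S1}. So the same holds for the limit, and by successive approximation all functions on the fibre are constant.
\end{proof}

\subsection{Analytic representations of $\GL_n$}\label{ss:rep}
Let $A$ be an affinoid algebra, $k_1,\dots,k_n\in A$, and $P$ a finite $A$-module. We consider germs at $1\in\GL_n$ of analytic functions with values in $\mathcal B\hot P$, where $\mathcal B$ is a $C$-Banach space. We say that they have coefficients in $P$. Put $D_{ab}=\sum_c\gamma_{ac}\,\partial/\partial\gamma_{bc}$. A germ $f$ has \emph{weight} $k$ if
\[
D_{ab}f=0\quad(a<b),\qquad D_{aa}f=k_af.
\]
This means that $f(b\gamma)=\prod b_{aa}^{k_a}f(\gamma)$ for lower triangular $b$ near $1$. If $k_i-k_{i+1}$ acts on $P$ as an integer $e\ge0$, we put $\Theta_i=D_{i+1,i}^{e+1}$. This is a singular vector of the Verma module, so $\Theta_if$ again has a weight. We call $f$ \emph{$j$-algebraic} if the $\Theta_i$ with $j\le i<n$ are defined and kill $f$, and \emph{algebraic} if it is $1$-algebraic.

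Let $J\subset\{1,\dots,n\}$ have $q\ge1$ elements. Put $j=\min J$ and $r=n-q$, and let $i_1<\dots<i_r$ be the indices outside $J$. Let $H_J\subset\mathrm{SL}_n$ be the subgroup fixing the basis vectors with these indices. A sequence of integers $\lambda_j\ge\dots\ge\lambda_n$ is \emph{admissible} if $\lambda_i=0$ for $i>r$. Let $P_\lambda\subset P$ be the submodule killed by $k_i-k_n-\lambda_i$ for all $i\ge j$.

\begin{lemma}\label{lem:rep}
The space of germs $f$ of weight $k$ that are right invariant under $H_J$ is a direct sum over the admissible $\lambda$. The summand for $\lambda$ is the space of $j$-algebraic germs $f'$ on $\GL_r$, of weight $(k_1,\dots,k_r)$, with coefficients in $P_\lambda$. The correspondence is
\[
f'(y)=\det(y)^{k_n}\phi(y),\qquad f(\gamma)=\det(\gamma)^{k_n}\,\phi\big((\gamma_{a,i_b})_{a,b\le r}\big),
\]
where $\phi$ is a homogeneous polynomial of degree $\lambda_a$ in the $a$-th row for $j\le a\le r$.
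\end{lemma}
\begin{proof}
Put $y_a=(\gamma_{a,i_1},\dots,\gamma_{a,i_r})$. The cosets of $H_J$ are the fibres of the submersion $\gamma\mapsto(y_1,\dots,y_n,\det\gamma)$, so $f$ is a germ in these variables. At the base point $y_j=0$, and $y_1,\dots,y_{j-1}$ are the first rows of the identity matrix.

Let $b>r$. By Cramer's rule, the equations $D_{ab}f=0$ for $a\le r$ give $\det(y_1,\dots,y_r)\,\partial f/\partial y_b=0$. A non-zero polynomial over $C$ is not a zero divisor on power series, so $f$ does not depend on $y_b$. The equations $D_{bb}f=k_bf$ now say that $(k_b-k_n)f=0$ and $f=\det(\gamma)^{k_n}\phi(y_1,\dots,y_r)$. The remaining equations say that $\phi$ has weight $(k_a-k_n)_{a\le r}$. If $j=r+1$ we are done.

Suppose that $j\le r$. The part of $\phi$ of degree $e$ in $y_j$ is killed by $k_j-k_n-e$. The kernels of these elements in $P$ are in direct sum, so only finitely many are non-zero. Hence $\phi$ is a polynomial in $y_j$, say of degree at most $e$. For $b>j$, let $\partial$ and $\partial'$ be the derivatives with respect to $y_j$ and $y_b$ in the same constant direction. Then $[\partial,D_{jb}]=\partial'$, and $\partial'$ commutes with $\partial$ and $D_{jb}$. Applying $D_{jb}^{e+1}$ to $\partial^{e+1}\phi=0$ gives $\partial'^{\,e+1}\phi=0$.

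Thus $\phi$ is a polynomial in $y_j,\dots,y_r$. It can therefore be viewed equally well as a germ at $1\in\GL_r$. Its part of multidegree $\lambda$ has coefficients in $P_\lambda$. As the $P_\lambda$ are in direct sum, each part satisfies all the equations. The argument just given, applied to rows $a$ and $a+1$, shows that $\lambda_a\ge\lambda_{a+1}$.

It remains to see that a germ $\phi$ at $1$, of this weight and with coefficients in $P_\lambda$, is polynomial in the last rows if and only if it is $j$-algebraic. The `only if' part is the theory of $\mathfrak{sl}_2$. Conversely, write $y=u\,\mathrm{diag}(y',g)\,u'$, where $y'$ has size $j-1$ and $u,u'$ are block lower and upper unipotent. Then $y'$ and $u'$ depend only on the first $j-1$ rows, $g$ is linear in the other rows, and $\phi$ is independent of $u$. If the $\Theta_i$ kill $\phi$, then, as a function of $g$, it generates a finite dimensional representation of highest weight $(\lambda_j,\dots,\lambda_r)$. So it is a combination of matrix coefficients, and these are polynomials because $\lambda_r\ge0$. Finally, the $\Theta_i$ commute with multiplication by $\det^{k_n}$.
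\end{proof}

The lemma extends to products of general linear groups, by treating one factor at a time.

\section{$p$-adic section}\label{sec2}
Let $\cW$ be the space of continuous characters of the maximal compact subgroup of $T_L(\Q_p)$. We also view them as characters of $B_0$. Near $1$ such a character is $s\mapsto\prod\sigma(s_i)^{k_{\sigma,i}}$. The map $\kappa\mapsto k=(k_{\sigma,i})$ to affine space is given by logarithms. Over any polydisc it is a disjoint union of finite \'etale covers.

In this section $A$ is an affinoid algebra with a map $\Spa A\to\cW$, $\kappa$ is its character, and $P$ is a finite $A$-module. We fix a neat tame level $K^p$.

\subsection{Overconvergent forms}
If $\pi(x)$ is transverse to $E_C$, let $\pr_x\colon V_C\to E_C$ be the projection along $\pi(x)$. Define the automorphy factor $\mu(g,x)\in L$ by $\pr_{gx}\circ g_p=\mu(g,x)\pr_x$.

Let $Z$ be one of $\cX$, $\cX_{\ge q}$, $\cY_q$, $\partial\cY_q$, and let $Z(m)$ be the preimage of $\Fl(m)$. We define $\cF(Z,P)$ as the direct limit over $m$ of the spaces of
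\[
f\in\cO(Z(m))\hot\cO(L(m))\hot P
\]
that have weight $k$ and satisfy
\begin{equation}\label{eq:inv}
f(gx,\gamma\mu(g,x)^{-1})=f(x,\gamma)\qquad(g\in K^pK_m).
\end{equation}
The group $B(\Q_p)$ acts on the right by
\[
(f|b)(x,\gamma)=f(bx,\bar b\gamma\mu(b,x)^{-1}).
\]
On any given $f$, some open subgroup acts through $\kappa$. In particular $N(\Q_p)$ acts smoothly. If $\Theta=\Theta_{\sigma,i}$ is defined and $\alpha(b)=\sigma(\bar b_{ii}/\bar b_{i+1,i+1})$, then
\begin{equation}\label{eq:theta}
\Theta(f|b)=\alpha(b)^{k_{\sigma,i}-k_{\sigma,i+1}+1}\,(\Theta f)|b,
\end{equation}
because $\Theta$ is a singular vector. So for $j=(j_{\mathfrak p})$ the $j$-algebraic germs form a subrepresentation.

\begin{defin}
Let $\M(Z,P)$ be the module of $f\in\cF(Z,P)$ with $f|b=\kappa(b)f$ for all $b\in B_0$. Put $\M(P)=\M(\cX,P)$. Let $\M^q(P)$ be the kernel of restriction to $\cX_{\ge q+1}$. The cusp forms are $\Cu(P)=\M^0(P)$, and $\Cu_j(P)$ denotes the $j$-algebraic ones.
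\end{defin}

For $s\in T(\Q_p)$ with $s^{-1}N_0s\subset N_0$, let $U_sf$ be the average of $f|su$ over $u\in s^{-1}N_0s\backslash N_0$. Put $U=U_t$. As for any smooth representation of $N(\Q_p)$, the module
\[
\cJ(Z,P)=\M(Z,P)[U^{-1}]
\]
is the $\kappa$-isotypic part, under $T_0$, of the $N(\Q_p)$-coinvariants of $\cF(Z,P)$. Under this identification $U_s$ is the action of $s$. In particular, passing from $\cF$ to $\cJ$ is exact. The Hecke algebra is generated by the $U_s$ and by the spherical operators outside a finite set of primes.

\begin{remark}
A pair $(x,\gamma)$ is a point together with a frame $\gamma\pr_x$ of $\omega$ close to the one given by $\HT$. In the setting of \cite{AIP,Br,BR}, consider the loci where the Hodge height is at most $v$ and $\Lambda_E^\vee/p^m$ is the canonical subgroup. They are quasi-compact neighbourhoods of $\pi^{-1}(V^0)$, and this set is their intersection \cite[\S III.3]{S2}. So they are cofinal with the $\cX(m)$. By Lemma~\ref{lem:desc}, $\M(A)$ is then the union over all radii of the modules of overconvergent, locally analytic forms of those papers; compare \cite[\S3]{DRW}. The $U_s$ are the usual operators, up to normalising constants.
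\end{remark}

\subsection{A vanishing theorem}
Fix $j$ such that the $k_{\sigma,i}-k_{\sigma,i+1}$ with $i\ge j_\sigma$ are non-negative integers in $A$. The choice $j_\sigma=n_\sigma+1$ imposes no condition. Fix a large $m$, and let $\cV$ be the module of $j$-algebraic $A$-valued functions of weight $k$ on $L(m)$. The $\Theta_i$ are tangent to the upper unipotent subgroup of $L(m)$. So restriction to that subgroup identifies $\cV$ with $\cV^\circ\hot A$, where $\cV^\circ$ is a closed, hence complemented, subspace of its ring of functions.

Let $\cU\subset\cX(m)$ be a quasi-compact open subset stable under $K^pK_{m'}$, where $m'\ge m$. Write $\Gamma(\cU,P)$ for the module of elements of $\cO(\cU)\hot\cV\otimes_AP$ that satisfy \eqref{eq:inv} for $K^pK_{m'}$, and similarly for the boundary $\partial\cU$. Let $\mathcal A$ be the Banach space of all $C$-valued functions on $\cU\times L(m)$ that have this invariance and vanish on $\partial\cU$.

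\begin{prop}\label{prop:van}
There are arbitrarily small $B_0$-stable neighbourhoods $\cU$ of $\pi^{-1}(V^0)$ such that, for $m'$ large and all $P$, there is an exact sequence
\[
0\to S\otimes_AP\to\Gamma(\cU,P)\to\Gamma(\partial\cU,P)\to0.
\]
Here $S$ has Buzzard's property \textup{(Pr)}, commutes with base change in $A$, and is a direct summand of $\mathcal A\hot A$.
\end{prop}
\begin{proof}
The statement is clear for a Shimura variety of dimension zero. Otherwise we use the normalised integral models $\eta\colon\mathfrak X_K\to\mathfrak X_K^*$ of the toroidal and minimal compactifications, at levels $K\subset K^pK_2$. Let $\cI$ be the ideal of the reduced boundary. We need the following known facts.
\begin{itemize}
\item The models are normal and projective over a $p$-adic discrete valuation ring. They are flat, and so is the boundary. One has $\eta_*\cO=\cO$, and a power of $\det\omega$ comes from an ample sheaf on $\mathfrak X_K^*$ \cite[\S\S6--7]{Lan}.
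\item One has $R^i\eta_*\cI=0$ for $i>0$ \cite[Theorem 8.6]{Lan}.
\item If $K\subset K^pK_e$, then $\HT$ modulo $p^e$ is given by a map $\Lambda\to\omega/p^e$ on $\mathfrak X_K$. This is \cite[Proposition 1.5]{PS}, pulled back from a Siegel variety.
\end{itemize}

\emph{Step 1: the neighbourhoods.} Let $s$ be the determinant of $\HT$ on a $\Z_p$-basis of $\Lambda_E$. At level $K^pK_2$, a power of $s$ modulo $p$ descends to the minimal compactification, because $\eta$ has geometrically connected fibres. A further power lifts to characteristic zero, by ampleness. Taking the $p$-th power of the lift, we get a global section $\mathsf H$ of some $\mathcal L=(\det\omega)^a$ with $\mathsf H\equiv s^a\pmod{p^2}$.

Put $\cU_0=\{|\mathsf H|\ge|p|\}$. At a rank one point of $\pi^{-1}(V^0)$ the Hodge--Tate filtration is rational, so the point is ordinary \cite[\S III.3]{S2} and $|s|=1$. Hence $\cU_0$ is a neighbourhood of $\pi^{-1}(V^0)$. On $\cU_0$ the map $\HT|_E$ has a bounded inverse, so $\pi(\cU_0)$ is a bounded subset of the cell of Lagrangians transverse to $E_C$.

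Let $\tau$ act by $p^{-1}$ on $V^0$ and trivially on $E$. It contracts this cell to $V^0$, so the $\tau^i\cU_0$ form a basis of neighbourhoods. The set $\cU_0$ is stable under an open subgroup of $G(\Q_p)$ and under the integral points of $L\times\Gm$. Hence $\tau^i\cU_0$ is $B_0$-stable for large $i$. Since $\mu(\tau,x)=1$, it suffices to prove the remaining assertions for $\cU_0$, at any level $K\subset K^pK_e$ with $e$ large.

\emph{Step 2: trivial coefficients.} Take a finite affine cover $\mathfrak U_i$ of $\mathfrak X_K$ trivialising $\omega$. By the second fact and Serre's theorem, there is $l_0$ such that $\cI\otimes\mathcal L^l$ has no higher cohomology for $l\ge l_0$. Let $\mathcal C$ be the $p$-adic completion of the alternating \v Cech complex of $\bigoplus_{l\ge l_0}\cI\otimes\mathcal L^lu^l$, where $u$ is a variable. It is exact in positive degrees. So is $\mathcal C/(u\mathsf H-p)$, as $u\mathsf H-p$ is injective.

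The $p$-power torsion of this quotient is killed by $p$. Indeed, let $R$ be the ring of an intersection of the $\mathfrak U_i$, and suppose that $p^c$ divides $(u\mathsf H-p)g$, with $g\in \cI\langle u\rangle$. At each height one prime of $R$ above $p$, the Gauss valuation of $u\mathsf H-p$ is at most that of $p$. As $R$ is normal, $p^{c-1}$ divides $g$ in $R\langle u\rangle$. As the boundary is flat, it divides $g$ in $\cI\langle u\rangle$.

Let $(\bar{\mathcal C},\mathrm d)$ be the quotient of $\mathcal C/(u\mathsf H-p)$ by its torsion. Its cohomology in positive degrees is killed by $p$. Since $\mathsf H$ trivialises $\mathcal L$ on $\cU_0$, it is a lattice in the \v Cech complex of $\cI$ for the affinoids $\Omega_i=\{|\mathsf H|\ge|p|\}$ in the generic fibres of the $\mathfrak U_i$.

\emph{Step 3: coefficients in $\cV$.} On $\mathfrak U_i$, lift $\HT$ modulo $p^e$ to an $\cO_F$-linear map $\beta_i\colon\Lambda_E\otimes\cO\to\omega$. Modulo $u\mathsf H-p$, the determinant of $\beta_i$ divides $p$. So, modulo torsion, the matrices $\beta_{i'}^{-1}\beta_i$ are congruent to $1$ modulo $p^{e-1}$. Expressed in the frame $\beta_i$, an element of $\Gamma(\cU_0,A)$ is a family of elements of $\cO(\Omega_i)\hot\cV$ related by right translation by these matrices. This follows from Lemma~\ref{lem:desc}.

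Let $\cV^+$ be the unit ball of $\cV$. For $e\ge m+4$ the translations are trivial on $\cV^+/p^2$. Thus the cuspidal sections are computed by $\bar{\mathcal C}\hot\cV^+$, with a differential of the form $\mathrm d_\cV=\mathrm d+p^2\mathrm d'$. The higher cohomology of $\mathrm d$ on this complex is still killed by $p$, because $\cV^+$ is topologically free over the base ring.

Let $c$ be a $\mathrm d_\cV$-cocycle of positive degree. Then $\mathrm d'c$ is a $\mathrm d$-cocycle, so $p\,\mathrm d'c=\mathrm dy$ for some $y$. Next $c+py$ is a $\mathrm d$-cocycle, so $p(c+py)=\mathrm db$ for some $b$. Therefore
\[
pc=\mathrm d_\cV b+p^2c_1,\qquad c_1=-y-\mathrm d'b,
\]
and $c_1$ is again a $\mathrm d_\cV$-cocycle. Iterating shows that $pc$ is a coboundary.

After inverting $p$ we have a bounded complex of (Pr) modules that is exact in positive degrees. By the open mapping theorem it splits, starting from the top degree. So its $H^0$, which we call $S$, is a direct summand of the degree zero term. Moreover the complex stays exact, with the expected $H^0$, after tensoring with $P$ or changing $A$. The sequence $0\to\cI\to\cO\to\cO/\cI\to0$ now gives the exact sequence of the statement. To retract $\mathcal A\hot A$ onto $S$, restrict to the products of the $\Omega_i$ with the upper unipotent subgroup, project to $\cV^\circ$, and then project to $S$.
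\end{proof}

\begin{lemma}\label{lem:cpt}
\begin{enumerate}
\item Each of $\M(P)[U^{-1}]$ and $\Cu_j(P)[U^{-1}]$ is obtained by inverting $U$ on a Banach module on which $\|U\|\le p^c$. The constant $c$ depends only on $t$.
\item There is a \textup{(Pr)} module $S^\kappa$, compatible with base change, with a compact action of a power $U^l$, such that $\Cu_j(P)[U^{-1}]=(S^\kappa\otimes_AP)[U^{-l}]$ functorially in $P$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\M^{(m)}$ be the $m$-th term of the limit defining $\M(P)$, and let $\Cu^{(m)}$ be its cuspidal $j$-algebraic part. Use the variable $\rho=\gamma\pr_x$ instead of $\gamma$. It runs through $B_L(m)\rho_0N^-(m)$, where $\rho_0$ is the projection along $V^0$.

Choose $m_0$ such that $\kappa$ is analytic and close to $1$ on $T_L(m_0)$, and let $m>m_0$. Let $B^+$ be generated by $\bar B_0$, $T_L(m_0)$ and the whole analytic group $N_L$. We extend $f\in\M^{(m)}$ to $\rho\in B^+\rho_0N^-(m)$ by the rule $f(x,b\rho)=\kappa(b)f(x,\rho)$. The extension is invariant under $(x,\rho)\mapsto(gx,\rho g^{-1})$ for $g\in B_0K_m$.

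Since $tN^-(m-1)t^{-1}\subset N^-(m)$, the function $(f|tu)(x,\rho)=f(tux,\bar t\rho(tu)^{-1})$ is defined on $B^+\rho_0N^-(m-1)$, with no larger supremum norm. For the same reason,
\[
B_0K_m\,t\,B_0K_{m-1}=\bigsqcup_{u\in t^{-1}N_0t\backslash N_0}B_0K_m\,tu .
\]
So $U$ maps $\M^{(m)}$ to $\M^{(m-1)}$, with norm at most $[N_0:t^{-1}N_0t]$. Hence the transition maps become isomorphisms when $U$ is inverted. This proves (1).

Apply Proposition~\ref{prop:van} with $\cX(m')\subset\cU\subset\cX(m)$. The action of $B_0$ on $S$ is the twist by $\kappa$ of an action of a finite group, so the $\kappa$-part $S^\kappa$ is a direct summand. With $l=m'-m+1$ we have maps
\[
\Cu^{(m-1)}\to S^\kappa\otimes_AP\to\Cu^{(m')}\xrightarrow{U^l}\Cu^{(m-1)} .
\]
They define $U^l$ on $S^\kappa$ and give the equality in (2). Invariant functions on $\cX(m)\times L(m)$ are functions on a quasi-compact open subset of the frame bundle of $\omega$ at finite level. Its image is relatively compact in the corresponding subset for $m-1$. So restriction from radius $m-1$ to $\mathcal A$ is compact. As $S^\kappa$ is a direct summand of $\mathcal A\hot A$, the first arrow is compact for $P=A$.
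\end{proof}

\subsection{The $p$-adic Siegel morphism}
Let $q\ge1$ be the dimension of an isotropic subspace $W\subset V$. A \emph{type of corank $q$} is a pair $(J,\lambda)$. Here $J=(J_{\mathfrak p})$ is a family of $q$-element subsets of $\{1,\dots,n_{\mathfrak p}\}$, and $\lambda=(\lambda_\sigma)$ is a family of admissible sequences. We use the notation $j$, $r$, $i_a$ of Subsection~\ref{ss:rep}, and often omit the index $\sigma$.

Let $E'\subset E$ be spanned by the basis vectors with indices outside $J$, and let $W_J$ be its annihilator in $V^0$. By Witt's theorem $W_J$ is conjugate to $W_{\Q_p}$ under $G(\Q_p)$, and we identify the two. Then $V'_{\Q_p}=V^0/W_J\oplus E'$, so everything above applies to $G'$. Define two characters of $T(\Q_p)$ by
\[
\epsilon(s)=\prod_\sigma\prod_{a=j}^r\sigma(\bar s_a/\bar s_{i_a})^{\lambda_{\sigma,a}},\qquad
\delta_J(s)=\big|\det\big(\mathrm{Ad}\,s\mid\mathrm{Lie}\,N/\mathrm{Lie}(N\cap Q_{W_J})\big)\big|^{-1}.
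\]
Since $i_a>a$ for $a\ge j$, we have
\begin{equation}\label{eq:slope}
v_p(\epsilon(t))\ge\sum_{\sigma,a}\lambda_{\sigma,a}.
\end{equation}

\begin{defin}\label{def:W}
The closed subspace $\cW_{J,\lambda}\subset\cW$ is defined by the following conditions.
\begin{enumerate}
\item[(a)] $k_{\sigma,i}-k_{\sigma,n}=\lambda_{\sigma,i}$ for $i\ge j_\sigma$.
\item[(b)] $(\kappa\epsilon^{-1})(s)=\kappa'(s')\chi(d(s))$ on $T_0$, for characters $\kappa'$ of $T'_0$ and $\chi$ of $\cO_{F,p}^\times$.
\item[(c)] $\sum_\sigma k_{\sigma,n}\log\sigma(u)=0$ for all $u\in\cO_F^\times$.
\end{enumerate}
We write $I_{J,\lambda}$ for its ideal in $A$.
\end{defin}

Under (a), the derivative of $\kappa\epsilon^{-1}$ is $k_n$ at each index in $J$ and $k_a$ at the index $i_a$. So (b) is then an open and closed condition, and $\kappa'$ has derivative $(k_1,\dots,k_r)$. It follows that $\cW_{J,\lambda}$ is smooth, with
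\begin{equation}\label{eq:dim}
\dim\cW_{J,\lambda}=\sum_{\mathfrak p\mid p}[F_{\mathfrak p}:\Q_p]\,(\min J_{\mathfrak p}-1)+1+r_2+\mathfrak d .
\end{equation}
Here $r_2$ is the number of complex places of $F$, and $\mathfrak d$ is its Leopoldt defect at $p$.

Let $\mathcal C_\chi$ be the module of functions $\Delta\to A/I_{J,\lambda}$ that are smooth away from $p$ and transform by $\chi$ under $\cO_{F,p}^\times$. At a fixed tame level, $\Delta$ has finitely many $\cO_{F,p}^\times$-orbits. Their stabiliser is the closure of a subgroup of finite index of $\cO_F^\times$, on which $\chi$ has finite order by (c). So at each tame level $\mathcal C_\chi$ is finite projective over $A/I_{J,\lambda}$.

Let $\Cu'_j$ denote $j$-algebraic cusp forms for $G'$ of weight $\kappa'$ and of all tame levels. Using unnormalised smooth induction, we put
\[
\cJ_{J,\lambda}(P)=\Big(\Ind_{Q_W(\A_f^p)}^{G(\A_f^p)}\ \Cu'_j(P[I_{J,\lambda}])[U_{t'}^{-1}]\otimes\mathcal C_\chi\Big)^{K^p}.
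\]
We let $s\in T(\Q_p)$ act on it by $\delta_J(s)\epsilon(s)\cdot(s',d(s))$. For the type $\emptyset$ we put $I_\emptyset=0$ and $\cJ_\emptyset(P)=\Cu(P)[U^{-1}]$.

\begin{theorem}\label{thm:siegel}
For $q\geq1$, the module $\big(\M^q(P)/\M^{q-1}(P)\big)[U^{-1}]$ has a finite Hecke stable filtration, functorial in $P$. Its graded pieces are the modules $\bigoplus_\lambda\cJ_{J,\lambda}(P)$, one for each $J$ of corank $q$.
\end{theorem}
\begin{proof}
Let $(Z,Z')$ be either $(\cY_q,\cX')$ or $(\partial\cY_q,\partial\cX')$. We first compute $\cJ(Z,P)$.

\emph{Step 1: Schubert cells.} The space $Z$ maps to the profinite set $G(\Q_p)/Q_W(\Q_p)$ of isotropic subspaces. So $\cF(Z,P)$ is the module of sections of a $B(\Q_p)$-equivariant sheaf on this set. The stalk at a subspace is the space of germs defined in the same way on the fibre of $Z$, with \eqref{eq:inv} required for an open subgroup of the stabiliser.

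On that fibre, $\pi(x)$ contains the subspace. So the stalk vanishes unless the subspace lies in $V^0$. Such subspaces form a product of Grassmannians, whose Schubert cells are the $N(\Q_p)$-orbits of the $W_J$. Filter the sections by their support. The graded pieces are the compact inductions, from $(B\cap Q_{W_J})(\Q_p)$ to $B(\Q_p)$, of the stalks at the $W_J$ \cite[1.16, 2.23]{BZ}. Integration over the cell identifies the $N(\Q_p)$-coinvariants of such an induction with the $(N\cap Q_{W_J})(\Q_p)$-coinvariants of the stalk, twisted by $\delta_J$.

\emph{Step 2: the stalk at $W_J$.} It is obtained by induction away from $p$ from germs $f$ on $Z'\times\Delta\times L$. Let $g\in Q_{W_J}(\Q_p)$. By the description of $\pi$ in Subsection~\ref{ss:bd}, $\mu(g,x)$ preserves $E'$, acts on it by $\mu'=\mu'(g',x')$, and has determinant $d(g)$ on $E/E'$.

The subgroup $H_J(\Q_p)$ of $L(\Q_p)$ acts trivially on $Z'\times\Delta$, and $\mu(g,x)=g$ for its elements. So \eqref{eq:inv} makes $f$ right invariant under an open subgroup of it, hence under its Lie algebra over $C$. By Lemma~\ref{lem:rep}, $f$ is a finite sum over $\lambda$ of germs corresponding to $j$-algebraic germs $f'$ on $Z'\times\Delta\times L'$ with coefficients in $P_\lambda$.

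The substitution in \eqref{eq:inv} replaces $y$ by $y\mu'^{-1}$ and divides $\det\gamma$ by $\det(\mu')\,d(g)$. As $\phi$ is polynomial in its last rows, the resulting identity can be checked at either base point. So \eqref{eq:inv} is equivalent to
\[
f'(gx,y\mu'^{-1})=\prod_\sigma\sigma(d(g))^{k_{\sigma,n}}\cdot f'(x,y)
\]
for $g$ near $1$.

An element $b\in(B\cap Q_{W_J})(\Q_p)$ also multiplies $y$ on the left, by the upper left $r\times r$ corner of $\bar b$. This corner is lower triangular and has the same first $j-1$ rows as $\bar b'$. Being polynomial in the other rows, $\phi$ is equivariant for all lower triangular matrices whose first $j-1$ rows are those of the identity. Comparing diagonal entries gives
\[
(f|b)'=\epsilon(b)\,f'|(b',d(b)).
\]
In particular $N\cap Q_{W_J}$ acts through its quotient $N'$.

Now take coinvariants and $\kappa$-isotypic parts. Condition (a) of Definition~\ref{def:W} holds on $P_\lambda$. The kernel of $T_0\to T_0'\times\cO_{F,p}^\times$ acts by $\epsilon$, which forces (b). A subgroup of finite index of $\cO_F^\times\subset\cO_{F,p}^\times$ acts trivially on $\Delta$ modulo the tame level, which forces (c). Thus $\cJ(Z,P)$ has a filtration, natural in $Z'$, whose graded pieces are given by the formula for $\bigoplus_\lambda\cJ_{J,\lambda}(P)$, with all $j$-algebraic forms on $Z'$ in place of cusp forms.

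\emph{Step 3: lifting.} By Proposition~\ref{prop:van} for $G'$, every $j$-algebraic form on $\partial\cX'$ extends to $\cX'$. So $\cJ(\cY_q,P)\to\cJ(\partial\cY_q,P)$ is surjective on each graded piece. It is therefore surjective, and its kernel $\mathcal K_q$ has a filtration as in the statement. By Lemma~\ref{lem:desc}(2) and exactness,
\[
\cJ(\cX_{\ge q},P)=\cJ(\cY_q,P)\times_{\cJ(\partial\cY_q,P)}\cJ(\cX_{\ge q+1},P).
\]
Hence $\cJ(\cX_{\ge q},P)\to\cJ(\cX_{\ge q+1},P)$ is surjective with kernel $\mathcal K_q$. The map $\cJ(\cX,P)\to\cJ(\cX_{\ge1},P)$ is surjective by Proposition~\ref{prop:van} for $G$. So the quotient in the statement is $\mathcal K_q$.
\end{proof}

\begin{remark}\label{rem:alg}
Suppose that $A=P=C$ and that $k$ is integral and dominant. In Lemma~\ref{lem:rep}, each of $f$ and $f'$ is algebraic if and only if $\phi$ is a polynomial. Proposition~\ref{prop:van} applies with $j=1$. So the same proof gives the theorem for algebraic forms, with algebraic cusp forms for $G'$ in the graded pieces.
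\end{remark}

\section{Eigenvarieties for all systems of finite slope}\label{sec3}
\subsection{The construction}
For $h\in\Q$, let $\Sigma_h$ be the set of monic polynomials over $A$ whose roots at every point have valuation at most $h$. A \emph{slope $\le h$ decomposition} of an $A[U]$-module is a decomposition $M=M^{\le h}\oplus M^{>h}$ with two properties. First, $M^{\le h}$ is finite over $A$ and killed by $R(U)$ for some $R\in\Sigma_h$. Second, $R(U)$ is bijective on $M^{>h}$ for every $R\in\Sigma_h$.

Such decompositions are functorial and pass to extensions, and $M\mapsto M^{\le h}$ is exact. Since $R(0)$ is a unit, $M$ has one if and only if $M[U^{-1}]$ does, and their slope $\le h$ parts are the same. For the Riesz theory used below, see \cite{Bu} and \cite[\S2.2]{JN}.

\begin{theorem}\label{thm:main}
Let $x\in\Spa A$ and $h_0\in\Q$. After shrinking $\Spa A$ around $x$, there is $h\ge h_0$ with the following properties.
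\begin{enumerate}
\item All the modules $\M^q(P)$ have slope $\le h$ decompositions. The module $\M^q(P)^{\le h}$ has a finite functorial Hecke stable filtration, with graded pieces $S_{J,\lambda}\otimes P[I_{J,\lambda}]$ for the types of corank at most $q$. Each $S_{J,\lambda}$ is finite projective over $A/I_{J,\lambda}$ and commutes with base change.
\item There is a finite $A$-module $\cN_A$ with Hecke action such that $\M(P)^{\le h}=\Hom_A(\cN_A,P)$. It has a Hecke stable filtration, split over $A$, with graded pieces $S_{J,\lambda}^\vee=\Hom_A(S_{J,\lambda},A/I_{J,\lambda})$.
\item Suppose that $A$ was a domain before shrinking. Then $\M^q(A)^{\le h}$ is projective. As an $A$-module it is the sum of the $S_{J,\lambda}$ of corank at most $q$ with $I_{J,\lambda}=0$.
\end{enumerate}
\end{theorem}
\begin{proof}
By \eqref{eq:slope} and Lemma~\ref{lem:cpt}(1), for all but finitely many types $\cJ_{J,\lambda}(P)$ comes from a Banach module on which $\|U\|\le p^{-h_0-2}$. For $h\le h_0+1$, an element of $\Sigma_h$ has no zero on the closed disc of this radius over $A$. So it acts invertibly on these modules.

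Consider one of the remaining types. The set $K^p\backslash G(\A_f^p)/Q_W(\A_f^p)$ is finite. So $\cJ_{J,\lambda}(P)$ is a finite sum of modules of invariants, under finite groups, of the inducing module at finite tame levels. By Lemma~\ref{lem:cpt}(2), it comes from a (Pr) module over $A/I_{J,\lambda}$ on which a power of $U$ is compact. Choose $h\in[h_0,h_0+1]$ that is not a slope of any of these finitely many modules at the rank one generisation of $x$. Near $x$ their Fredholm series factor at $h$. Riesz theory then gives
\[
\cJ_{J,\lambda}(P)^{\le h}=S_{J,\lambda}\otimes P[I_{J,\lambda}]=\Hom_A(S_{J,\lambda}^\vee,P),
\]
with $S_{J,\lambda}$ as stated. Theorem~\ref{thm:siegel} now gives (1).

A surjection of $A$-linear functors onto $\Hom_A(S^\vee,-)$ splits, as one sees by lifting the identity of $S^\vee$. So the functor $\M(-)^{\le h}$ is represented by $\bigoplus S_{J,\lambda}^\vee$. The Hecke action and the filtration pass to this module by Yoneda's lemma. This proves (2).

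In a domain, $A[I]=0$ for every non-zero ideal $I$, and this persists under flat base change. This proves (3).
\end{proof}

This contains Theorem A. Now let $\Spa A$ run through the open affinoids of $\cW$ given by Theorem~\ref{thm:main}. The sets $\Spa A\times\{v_p(X)\le h\}$ cover the adic space $\cW\times\Gm$. On each of them $\cN_A$ defines a coherent sheaf, with $X$ acting as $U$. These sheaves are compatible with shrinking $A$, because their graded pieces are. They are compatible with changing $h$, by uniqueness of slope decompositions. So they glue to a coherent sheaf $\cN$. In the same way the $S^\vee_{J,\lambda}$ glue to sheaves $\cN_{J,\lambda}$.

\begin{defin}
The eigenvariety $\cE$ is the relative spectrum of the algebra generated by the Hecke operators in $\mathcal End(\cN)$. The closed subspace $\cE_{J,\lambda}\subset\cE$ is defined in the same way from $\cN_{J,\lambda}$.
\end{defin}

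By Theorem~\ref{thm:main}(2), the Hecke algebra acting on $\M^q(A/I)^{\le h}$ is a quotient of the one acting on $\cN_A$, for any $q$ and any ideal $I$. So all the eigenvarieties of \cite{BR} are closed subspaces of $\cE$, with their possibly non-reduced structures.

\begin{theorem}\label{thm:eig}
\begin{enumerate}
\item The $C$-points of $\cE$ over $\kappa$ are the eigensystems of all finite slope forms of weight $\kappa$.
\item The space $\cE$ is the locally finite union of the $\cE_{J,\lambda}$. Each $\cE_{J,\lambda}$ is non-empty and equidimensional. Its dimension is $\dim\cW$ if $J=\emptyset$, and is given by \eqref{eq:dim} otherwise.
\item The associated subvarieties of $\cN$ on $\cE$ are exactly the irreducible components of the $\cE_{J,\lambda}$.
\end{enumerate}
\end{theorem}
\begin{proof}
Part (1) is Theorem~\ref{thm:main}(2) with $P=C$, and the filtration gives the union in (2). Locally the Hecke algebra is finite over $A$, and $S_{J,\lambda}^\vee$ is projective over the regular ring $A/I_{J,\lambda}$. So it is a Cohen--Macaulay Hecke module of the stated dimension, and it has no embedded primes.

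Let $\mathfrak q$ be a prime of $A$. The associated primes above $\mathfrak q$ of a finite Hecke module $M$ form the support of $\Hom_A(A/\mathfrak q,M)_{\mathfrak q}$. This functor is exact on filtrations that split over $A$. This gives (3).

It remains to prove non-emptiness. Take $\chi=\mathrm N_{F/\Q}^{\,e}$ with $e$ large and divisible; it extends to a character of $\Delta$ unramified outside $p$. Let $\kappa'$ be the algebraic weight with entries $e+\lambda_{\max(a,j)}$. Since $\det\omega$ is ample on the minimal compactification, $G'$ has a non-zero classical cusp form of weight $\kappa'$, of Iwahori level at $p$, and of tame level the image of $K^p\cap Q_W(\A_f^p)$. An Iwahori fixed vector has non-zero image in the Jacquet module.

Classical forms inject into germs, because $\cX'(m)$ meets every connected component of $\cX'$. Indeed, the $\Q_p$-points of the simply connected derived group preserve each component, and they move any point of $\Fl'$ into $\Fl'(m)$. By exactness of coinvariants we get a finite slope element of $\cJ_{J,\lambda}(C)$. The same argument for $G$ treats $J=\emptyset$.
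\end{proof}

\subsection{Classical points}
We use the classicality theorem in the following form \cite[Theorem 1.3.2 and \S5.12]{BP}; see also \cite{BPS}.
\begin{enumerate}
\item[(C1)] Consider an algebraic eigenform of slope at most $h$, with $k$ integral and dominant. If all the $k_{\sigma,i}$ are large enough in terms of $h$, then it is classical. If it is cuspidal, it is a classical cusp form.
\end{enumerate}
We also need the following standard observation.
\begin{enumerate}
\item[(C2)] If $k_{\sigma,i}-k_{\sigma,i+1}$ is an integer that is large enough in terms of $h$, then $\Theta_{\sigma,i}$ kills all forms of slope at most $h$.
\end{enumerate}
Indeed, by \eqref{eq:theta} this operator lowers slopes by more than $k_{\sigma,i}-k_{\sigma,i+1}$, while Lemma~\ref{lem:cpt}(1) bounds slopes from below independently of the weight.

\begin{prop}\label{prop:dense}
If $\mathfrak d=0$, for instance if $F$ is abelian over $\Q$, then classical points are Zariski dense in every $\cE_{J,\lambda}$.
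\end{prop}
\begin{proof}
Since $\mathfrak d=0$, condition (c) says that $k_{\sigma,n}+k_{\bar\sigma,n}$ is independent of $\sigma$. So $\cW_{J,\lambda}$ is exhausted by affinoids that are finite \'etale over polydiscs in which the integral points are Zariski dense. Over such an affinoid, $\cE_{J,\lambda}$ is the eigenvariety of a (Pr) module with a compact operator. Hence each irreducible component has Zariski open image \cite[Proposition 6.4.2]{Ch}, and so contains a point with $k$ integral.

Near that point the slopes are bounded. The points where $k$ is integral, and where all the $k_{\sigma,i}$ and all the gaps $k_{\sigma,i}-k_{\sigma,i+1}$ with $i<j_\sigma$ are large, are Zariski dense there. (If $J=\emptyset$, we make all the gaps large.) At these points the cusp forms for $G'$ are algebraic by (C2). By Remark~\ref{rem:alg}, the eigensystem occurs in the algebraic forms for $G$. It is classical by (C1).
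\end{proof}

Theorem~\ref{thm:eig} and Proposition~\ref{prop:dense} contain Theorem B.

\subsection{New irreducible components}
Let $F=\Q$ and $G=\GSp_{2g}$ with $g\ge2$, and take $J=\{g-1\}$. A type is then given by one integer $\lambda\ge0$. We have $\epsilon=\alpha^\lambda$, where $\alpha(s)=\bar s_{g-1}/\bar s_g$. Being $j$-algebraic is no condition for $G'=\GSp_{2g-2}$. We write a point of $\cE$ as a pair $(\theta,\xi)$, with $\theta$ a system of spherical eigenvalues and $\xi$ a character of $T(\Q_p)$.

\begin{theorem}\label{thm:new}
For infinitely many $\lambda$, some irreducible component of $\cE_{\{g-1\},\lambda}$ is an irreducible component of $\cE$ and is not contained in $\cE^{\mathrm{BR}}$.
\end{theorem}
\begin{proof}
Consider the cuspidal eigenvariety of $G'$, at the tame level used in the proof of Theorem~\ref{thm:eig}. By that proof, it contains an irreducible affinoid $\cZ'$ that is finite and surjective over a small polydisc centred at an algebraic weight. Let $\cZ$ be the product of $\cZ'$ with a small disc, centred at $1$, of characters $\psi$ of $\Delta$ unramified outside $p$. It is irreducible, and finite over a polydisc with coordinates $k'_1,\dots,k'_{g-1},k_\psi$.

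For $z=(z',\psi)\in\cZ$, let $\theta_z$ be the induced system of spherical eigenvalues, and put
\[
\xi_z(s)=\delta_J(s)\,\xi_{z'}(s')\,\psi(\bar s_{g-1}).
\]
The hypersurface $\cZ_\lambda=\{k'_{g-1}-k_\psi=\lambda\}$ is non-empty for infinitely many $\lambda>0$. It maps to $\cE_{J,\lambda}$ by $z\mapsto(\theta_z,\alpha^\lambda\xi_z)$. This point has $k=(k'_1,\dots,k'_{g-1},k_\psi)$. Choose an irreducible component $Y_\lambda$ of $\cZ_\lambda$. The Zariski closure $\bar Y_\lambda$ of its image has dimension $g-1$, so it is an irreducible component of $\cE_{J,\lambda}$.

We shall use the following fact.
\begin{enumerate}
\item[$(*)$] If $k_\psi$ is an integer greater than $2g$, then $\theta_z$ is not the system of a classical cusp form.
\end{enumerate}
Indeed, a cusp form generates a unitary representation of $\mathrm{Sp}_{2g}(\Q_\ell)$ at a good prime $\ell$. So the eigenvalues of its standard Satake parameter have complex absolute value at most $\ell^g$. For $\theta_z$, one of them has absolute value at least $\ell^{k_\psi-g}$.

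\emph{We have $\bar Y_\lambda\subset\cE_\emptyset$ for only finitely many $\lambda$.} Suppose that $\bar Y_\lambda\subset\cE_\emptyset$. Consider the points $z\in Y_\lambda$ with integral coordinates at which $k_\psi$ and all the gaps $k'_i-k'_{i+1}$ are large. They are Zariski dense in $Y_\lambda$. Let $f$ be a cuspidal eigenform at the image of such a point. If $\Theta_{g-1}f=0$, then $f$ is a classical cusp form by (C2) and (C1), which contradicts $(*)$. So $\Theta_{g-1}f\ne0$, and \eqref{eq:theta} gives
\begin{equation}\label{eq:comp}
(\theta_z,\alpha^{-1}\xi_z)\in\cE_\emptyset .
\end{equation}
This is a Zariski closed condition on $z\in\cZ$, so it holds on all of $Y_\lambda$. It does not involve $\lambda$. If it held on infinitely many $Y_\lambda$, it would therefore hold on all of $\cZ$.

The point in \eqref{eq:comp} has $k=(k'_1,\dots,k'_{g-2},k_\psi-1,k'_{g-1}+1)$, and its slope is bounded on $\cZ$. We could then choose $z$ so that this $k$ is integral and dominant, with large entries and large gaps. By (C2) and (C1) we would get a classical cusp form, again contradicting $(*)$.

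\emph{We have $\bar Y_\lambda\subset\cE_{\{g\},0}$ for only finitely many $\lambda$.} Let $s=\mathrm{diag}(1,\dots,1,p)\in T_L(\Q_p)$. On $\cE_{\{g\},0}$ it acts by a constant times a translation of the compact group $\Delta$, so its eigenvalue has constant valuation. On the image of $Y_\lambda$ its eigenvalue is $p^{-\lambda}\xi_z(s)$. The valuation of $\xi_z(s)$ is bounded on $\cZ$, which proves the claim.

The only strata of dimension $g$ are $\cE_\emptyset$ and $\cE_{\{g\},0}$. So all but finitely many $\bar Y_\lambda$ are irreducible components of $\cE$. They are distinct, since $k_{g-1}-k_g=\lambda$ on $\bar Y_\lambda$.

Finally, $\cE^{\mathrm{BR}}$ is the union of the reduced eigenvarieties of the modules $\M^q$ over $\cW^q$. For $q\le1$ we have $\cW^q=\cW$, and by Theorem~\ref{thm:main}(3) these eigenvarieties lie in $\cE_\emptyset\cup\cE_{\{g\},0}$. For $q\ge2$ they lie over $k_{g-1}=k_g$, so they do not meet $\bar Y_\lambda$.
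\end{proof}

This proves Theorem C. By Proposition~\ref{prop:dense}, each of these components contains classical eigenforms that give no point of $\cE^{\mathrm{BR}}$.

\begin{thebibliography}{BCGP}
\bibitem[AIP]{AIP} F. Andreatta, A. Iovita, V. Pilloni, \emph{$p$-adic families of Siegel modular cuspforms}, Ann. of Math. 181 (2015).
\bibitem[Be]{Be} J. Bella\"iche, \emph{Critical $p$-adic $L$-functions}, Invent. Math. 189 (2012).
\bibitem[BZ]{BZ} I. N. Bernstein, A. V. Zelevinsky, \emph{Representations of the group $GL(n,F)$ where $F$ is a non-archimedean local field}, Russian Math. Surveys 31 (1976).
\bibitem[BPS]{BPS} S. Bijakowski, V. Pilloni, B. Stroh, \emph{Classicit\'e de formes modulaires surconvergentes}, Ann. of Math. 183 (2016).
\bibitem[BCGP]{BCGP} G. Boxer, F. Calegari, T. Gee, V. Pilloni, \emph{Modularity theorems for abelian surfaces}, arXiv:2502.20645.
\bibitem[BP]{BP} G. Boxer, V. Pilloni, \emph{Higher Coleman theory}, arXiv:2110.10251.
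\bibitem[Br]{Br} R. Brasca, \emph{Eigenvarieties for cuspforms over PEL type Shimura varieties with dense ordinary locus}, Canad. J. Math. 68 (2016).
\bibitem[BR]{BR} R. Brasca, G. Rosso, \emph{Eigenvarieties for non-cuspidal modular forms over certain PEL Shimura varieties}, arXiv:1605.05065.
\bibitem[Bu]{Bu} K. Buzzard, \emph{Eigenvarieties}, in $L$-functions and Galois representations, LMS Lecture Note Ser. 320 (2007).
\bibitem[CS]{CS} A. Caraiani, P. Scholze, \emph{On the generic part of the cohomology of compact unitary Shimura varieties}, Ann. of Math. 186 (2017).
\bibitem[Ch]{Ch} G. Chenevier, \emph{Familles $p$-adiques de formes automorphes pour $\GL_n$}, J. reine angew. Math. 570 (2004).
\bibitem[CHJ]{CHJ} P. Chojecki, D. Hansen, C. Johansson, \emph{Overconvergent modular forms and perfectoid Shimura curves}, Doc. Math. 22 (2017).
\bibitem[DRW]{DRW} H. Diao, G. Rosso, J.-F. Wu, \emph{Perfectoid overconvergent Siegel modular forms and the overconvergent Eichler--Shimura morphism}, arXiv:2106.00094.
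\bibitem[Em]{Em} M. Emerton, \emph{Jacquet modules of locally analytic representations of $p$-adic reductive groups I}, Ann. Sci. \'Ecole Norm. Sup. 39 (2006).
\bibitem[JN]{JN} C. Johansson, J. Newton, \emph{Extended eigenvarieties for overconvergent cohomology}, Algebra Number Theory 13 (2019).
\bibitem[Lan]{Lan} K.-W. Lan, \emph{Integral models of toroidal compactifications with projective cone decompositions}, Int. Math. Res. Not. (2017).
\bibitem[LR]{LR} Z. Liu, G. Rosso, \emph{Non-cuspidal Hida theory for Siegel modular forms and trivial zeros of $p$-adic $L$-functions}, Math. Ann. 378 (2020).
\bibitem[PS]{PS} V. Pilloni, B. Stroh, \emph{Cohomologie coh\'erente et repr\'esentations galoisiennes}, Ann. Math. Qu\'ebec 40 (2016).
\bibitem[Pi]{Pi} R. Pink, \emph{Arithmetical compactification of mixed Shimura varieties}, Bonner Math. Schriften 209 (1990).
\bibitem[S1]{S1} P. Scholze, \emph{Perfectoid spaces: a survey}, in Current Developments in Mathematics 2012.
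\bibitem[S2]{S2} P. Scholze, \emph{On torsion in the cohomology of locally symmetric varieties}, Ann. of Math. 182 (2015); numbering as in arXiv:1306.2070.
\bibitem[S3]{S3} P. Scholze, \emph{\'Etale cohomology of diamonds}, arXiv:1709.07343.
\bibitem[SW]{SW} P. Scholze, J. Weinstein, \emph{Berkeley lectures on $p$-adic geometry}, Ann. of Math. Studies 207 (2020).
\bibitem[SU]{SU} C. Skinner, E. Urban, \emph{The Iwasawa main conjectures for $\GL_2$}, Invent. Math. 195 (2014).
\bibitem[We]{We} R. Weissauer, \emph{Vektorwertige Siegelsche Modulformen kleinen Gewichtes}, J. reine angew. Math. 343 (1983).
\end{thebibliography}
\end{document}
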